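\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\providecommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Independence of multiple Poisson integrals]{Independence on the Poisson space:\\ the disjoint support criterion is false}
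\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: multiple Wiener-It\^o integrals; Poisson functionals; independence; product formula; contractions; \"Ust\"unel-Zakai criterion.\\ {\it AMS Classification}: 60H05; 60H07; 60G55; 60E10}

\begin{abstract}
We answer in the negative the question of whether two independent multiple Poisson integrals must have kernels with disjoint supports. For all $p\geq6$ and $q\geq1$ we construct independent integrals of orders $p$ and $q$, with finite moments of every order, whose supports overlap. We also show that the criterion is valid, whatever the signs of the kernels, if one of the integrals has order one and finite exponential moments, and we give a probabilistic characterization of disjoint supports in all orders. Our starting point is the product formula of D\"obler and Peccati (2018), which needs no integrability assumption on the individual contractions.
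\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
An ``independence criterion'' is a condition on two kernels that holds exactly when their multiple stochastic integrals are independent. On a Gaussian space, \"Ust\"unel and Zakai \cite{UZ89} found such a condition: the first contraction of the two kernels must vanish (see also \cite{Kal91}). An equivalent condition is that the squares of the integrals are uncorrelated \cite{RS99}, and in this form the criterion extends to asymptotic independence \cite{NR14}. For multiple symmetric stable integrals, Rosi\'nski and Samorodnitsky \cite{RS99} proved that independence is equivalent to the kernels having \emph{disjoint supports}, meaning that the two integrals use disjoint parts of the underlying space. In this paper we decide whether the same is true for a Poisson measure.

\smallskip

Disjoint supports are clearly sufficient for independence, so the question is whether they are necessary. Criteria for Poisson integrals in terms of contractions were put forward by Privault in \cite{Pri96,Pri99}. The closest earlier work is his later paper \cite{Pri16}, which records that the disjoint support criterion is known for kernels of constant sign and extends it to some particular kernels of variable sign. As far as we know, the general case has remained open.

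\smallskip

Our approach starts from the product formula of D\"obler and Peccati \cite{DP18}, recently extended to several factors in \cite{CP25}. Their idea is to compute the chaos expansion of a product by distributing iterated add-one cost operators over its factors. This requires only that the product be square-integrable, which is automatic for independent factors. The formula then shows that independence forces certain \emph{sums} of symmetrized contractions to vanish. When the kernels change sign, these sums can vanish by cancellation.

\smallskip

We show that such cancellations can be carried all the way to independence. Our main result, Theorem \ref{main}, provides independent integrals with overlapping supports and with finite moments of every order. On the positive side, Theorem \ref{single} proves the criterion when one integral is of order one and has exponential moments, the other being arbitrary. Theorem \ref{deriv} says, for all orders, what has to be added to independence in order to obtain disjoint supports.

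\smallskip

All random objects below live on one probability space $(\Omega,\mathcal F,\P)$, and $\N=\{1,2,\dots\}$.

\section{A counterexample to the disjoint support criterion}

We first fix the notation needed for the statements; see \cite{LP18} for background. Let $\eta$ be a Poisson measure with $\sigma$-finite control $\mu$ on a measurable space $\calZ$. For a symmetric $f\in L^2(\mu^p)$, we write $I_p(f)$ for its multiple Wiener-It\^o integral with respect to $\eta-\mu$. These integrals form the $p$-th chaos $C_p$. Different chaoses are orthogonal, $C_0=\R$, and $\E[I_p(f)^2]=p!\norm f_2^2$.

The add-one cost $D_zH=H(\eta+\delta_z)-H(\eta)$ satisfies $D_zI_p(f)=pI_{p-1}(f(z,\cdot))$ and
\begin{equation}\label{rule}
D_z(FG)=G\,D_zF+F\,D_zG+D_zF\,D_zG .
\end{equation}
By a theorem of Last and Penrose \cite{LP11}, the $k$-th kernel in the chaos expansion of any $H\in L^2(\P)$ is
\begin{equation}\label{LP}
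(z_1,\dots,z_k)\longmapsto\frac1{k!}\,\E[D_{z_1}\cdots D_{z_k}H].
\end{equation}

For symmetric $f\in L^2(\mu^p)$ and $g\in L^2(\mu^q)$, the contraction $f\star_r^lg$ is obtained from $f\otimes g$ by identifying $r$ variables of $f$ with $r$ variables of $g$ and integrating out $l$ of them. We put $f\otimes_rg=f\star_r^rg$, and a tilde denotes symmetrization. The following is \cite[Theorem 2.2]{DP18}.

\begin{prop}[Product formula]\label{prod}
Let $F=I_p(f)$ and $G=I_q(g)$. Then $FG\in L^2(\P)$ if and only if all the kernels
\[
h_{p+q-k}=\sum_{r=\lceil k/2\rceil}^{k\wedge p\wedge q}r!\binom pr\binom qr\binom r{k-r}\widetilde{f\star_r^{k-r}g},\qquad 0\leq k\leq2(p\wedge q),
\]
are square-integrable. In this case $FG=\sum_kI_{p+q-k}(h_{p+q-k})$.
\end{prop}

Define the \emph{support} of $f$ by $\calS(f)=\{z\in\calZ:\norm{f(z,\cdot)}_2>0\}$. The \emph{disjoint support condition} is
\begin{equation}\label{DS}
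\mu\bigl(\calS(f)\cap\calS(g)\bigr)=0,\qquad\text{or equivalently}\qquad f\star_1^0g=0\ \text{ a.e.}\tag{DS}
\end{equation}
By symmetry, $f$ vanishes a.e.\ outside $\calS(f)^p$, so $I_p(f)$ is a function of the restriction of $\eta$ to $\calS(f)$. Hence \eqref{DS} implies independence. Our main result is that the converse fails.

\begin{theorem}[Independence without disjoint supports]\label{main}
Let $\eta$ be a Poisson measure on $\R_+$ with Lebesgue control. For all integers $p\geq6$ and $q\geq1$, there exist symmetric kernels $f\in L^2(\R_+^p)$ and $g\in L^2(\R_+^q)$ such that
\begin{enumerate}[{\normalfont(i)}]
\item $I_p(f)$ and $I_q(g)$ are independent;
\item both integrals have finite moments of every order;
\item $\calS(f)\cap\calS(g)$ has positive measure.
\end{enumerate}
If $q=1$, one can take $g\neq0$ with $\calS(g)\subseteq\calS(f)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
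\item For $q=1$, every point that affects $I_1(g)$ also affects $I_p(f)$, and yet the two variables are independent.
\item It is much easier to make the squares uncorrelated. Let $N,N'$ count the points in two disjoint sets of the same finite positive measure, let $X,X'$ be the sums of independent random signs carried by these points, and put $F=XX'$ and $G=N-N'$. Then
\[\E[F^2G^2]=\E[NN'(N-N')^2]=\E[F^2]\,\E[G^2],\]
but $F$ and $G$ are dependent, by Theorem \ref{single} below. We claim no novelty for this observation; to our recollection, an example of this kind is in \cite{RS99}.
\item We do not know the smallest order at which the criterion fails. Nor do we know whether it can fail for bounded kernels of orders $p,q\geq2$.
\end{enumerate}
\end{remark}

\section{Two positive criteria}

The following consequence of Proposition \ref{prod} underlies both results of this section. It assumes no moments beyond the second.

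\begin{lemma}\label{ineq}
Let $F=I_p(f)$ and $G=I_q(g)$, with $p,q\geq0$. Then $\E[F^2G^2]\geq\E[F^2]\,\E[G^2]$. If equality holds, then $h_{p+q-k}=0$ for all $k\geq1$, and $FG\in C_{p+q}$.
\end{lemma}

\begin{proof}
We may assume that $p,q\geq1$ and $FG\in L^2(\P)$. By Proposition \ref{prod},
\[\E[F^2G^2]=\sum_k(p+q-k)!\,\norm{h_{p+q-k}}_2^2 .\]
As in the Gaussian case \cite{UZ89,NR14}, sorting permutations by the number $r$ of variables exchanged between $f$ and $g$ shows that the term $k=0$ equals
\[
(p+q)!\,\norm{\widetilde{f\otimes g}}_2^2=p!\,q!\sum_{r=0}^{p\wedge q}\binom pr\binom qr\norm{f\otimes_rg}_2^2 .
\]
The summand $r=0$ is $\E[F^2]\,\E[G^2]$, and both claims follow.
\end{proof}

\begin{theorem}[The criterion for a single integral]\label{single}
Let $F=I_p(f)$ with $p\geq1$, and let $G=I_1(g)$ satisfy $\E[e^{tG}]<\infty$ for all $t>0$; for instance, let $g\in L^2(\mu)$ be bounded above. Then $F$ and $G$ are independent if and only if \eqref{DS} holds.
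\end{theorem}

\begin{proof}
Assume independence. By Lemma \ref{ineq}, $h_p=0$ and $h_{p-1}=0$. This means that
\begin{equation}\label{zerosum}
f(z_1,\dots,z_p)\bigl(g(z_1)+\dots+g(z_p)\bigr)=0\quad\text{a.e.}
\end{equation}
and that $\int f(z,\bx)g(z)\mu(dz)=0$ for a.e.\ $\bx\in\calZ^{p-1}$. By \eqref{zerosum}, for a.e.\ $\bx$ the function $f(\cdot,\bx)$ is carried by a single level set of $g$. Consequently,
\begin{equation}\label{degen}
\int f(z,\bx)\,\psi(g(z))\,\mu(dz)=0\quad\text{a.e., for every Borel $\psi$ with $\psi(0)=0$.}
\end{equation}

We claim that \eqref{zerosum} and \eqref{degen} alone imply
\begin{equation}\label{condvar}
\E[I_p(f)^2\mid G]=\E[I_p(f)^2].
\end{equation}
Fix $\xi\in\R$ and put $H=e^{i\xi G}$ and $e=e^{i\xi g}-1\in L^2(\mu)$. Then $D_zH=e(z)H$, so the $k$-th kernel of $H$ is $\E[H]e^{\otimes k}/k!$. Iterating \eqref{rule} gives
\[
D_{z_1}\cdots D_{z_p}(FH)=\sum_{J\subseteq\{1,\dots,p\}}H\,\Bigl(\prod_{j\in J}D_{z_j}\Bigr)F\;\prod_{j\in J}e^{i\xi g(z_j)}\prod_{j\notin J}e(z_j).
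\]
If $|J|<p$, the expectation of the corresponding term is a multiple of the integral of $f(z_J,\cdot)\,e^{\otimes(p-|J|)}$, which vanishes by \eqref{degen}. By \eqref{zerosum}, the remaining term has expectation $p!\,\E[H]f$. Thus \eqref{LP} shows that the $p$-th kernel of $FH$ is $\E[H]f$. Therefore $\E[F^2H]=\E[F^2]\,\E[H]$ for all $\xi$, which is \eqref{condvar}.

Now fix $c>0$ and set $A=\{g<-c\}$, a set of finite measure. Let $F_A=I_p(f\1_{(A^c)^p})$. On the event $\{\eta(A)=0\}$ we have, almost surely,
\[
F=\sum_{j=0}^p(-1)^j\binom pjI_{p-j}\Bigl(\1_{(A^c)^{p-j}}\int_{A^j}f(\mathbf z,\cdot)\,\mu^j(d\mathbf z)\Bigr).
\]
For integrable kernels this follows from the pathwise expression of multiple integrals \cite[Chapter 12]{LP18}, and the general case follows by continuity in $L^2$. The terms with $j\geq1$ vanish by \eqref{degen}, so $F=F_A$ on $\{\eta(A)=0\}$. The kernel of $F_A$ again satisfies \eqref{zerosum} and \eqref{degen}, and hence \eqref{condvar}.

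Let $\mathbb Q_t$ have density $e^{tG}/\E[e^{tG}]$ with respect to $\P$. By independence, the law of $F$ under $\mathbb Q_t$ does not depend on $t$. Moreover,
\[\mathbb Q_t(\eta(A)=0)=\exp\Bigl(-\int_Ae^{tg}d\mu\Bigr)\longrightarrow1\qquad(t\to\infty).\]
Hence
\[
\E[F^2]=\lim_{t\to\infty}\int_{\{\eta(A)=0\}}F^2\,d\mathbb Q_t\leq\sup_{t>0}\int F_A^2\,d\mathbb Q_t=\E[F_A^2],
\]
so that $f=f\1_{(A^c)^p}$ a.e. Letting $c\downarrow0$, we see that $f$ vanishes a.e.\ where some $g(z_i)$ is negative. By \eqref{zerosum}, it vanishes a.e.\ where some $g(z_i)$ is nonzero, which is \eqref{DS}.
\end{proof}

For the next statement, write $\norm{DF}^2=\int(D_zF)^2\mu(dz)$.

\begin{theorem}[Characterization of disjoint supports]\label{deriv}
Let $F=I_p(f)$ and $G=I_q(g)$, with $p,q\geq1$. The following conditions are equivalent:
\begin{enumerate}[{\normalfont(i)}]
\item \eqref{DS} holds.
\item The vectors $(F,\norm{DF})$ and $(G,\norm{DG})$ are independent.
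\item $\E[X^2Y^2]=\E[X^2]\,\E[Y^2]$ for $(X,Y)=(F,G)$, $(\norm{DF},G)$ and $(F,\norm{DG})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), the two vectors are functions of the restrictions of $\eta$ to disjoint sets, which gives (ii). Clearly (ii) implies (iii).

Assume (iii). Lemma \ref{ineq} gives $\E[(D_zF)^2G^2]\geq\E[(D_zF)^2]\,\E[G^2]$ for a.e.\ $z$. Both sides have the same finite integral, so equality holds a.e., and $G\,D_zF\in C_{p+q-1}$. In the same way, $F\,D_zG\in C_{p+q-1}$. Also $FG\in C_{p+q}$, whence $D_z(FG)\in C_{p+q-1}$. By \eqref{rule}, $D_zF\,D_zG\in C_{p+q-1}$ for a.e.\ $z$. But Proposition \ref{prod} places this product in $C_0\oplus\dots\oplus C_{p+q-2}$, so it is zero. Applying Lemma \ref{ineq} once more, we get $\E[(D_zF)^2]\,\E[(D_zG)^2]=0$ for a.e.\ $z$, which is (i).
\end{proof}

\section{Marked regions and technical framework}

From now on $\eta$ lives on $\R_+$ and has Lebesgue control. A \emph{region of mass $\lambda$} is a Borel set of measure $\lambda$, equipped with a measurable \emph{mark} having a prescribed distribution under normalized Lebesgue measure. A \emph{sign} is a mark that is uniform on $\{-1,1\}$. If a mark is bounded and centred, its sum over the points of $\eta$ in the region belongs to $C_1$. Different regions are always taken to be disjoint, and countably many of them fit into any Borel set of infinite measure. By Proposition \ref{prod}, the product of elements of $C_p$ and $C_q$ built on different regions belongs to $C_{p+q}$.

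\smallskip

Fix $R\geq1$. Let $\A$ be the algebra of functions $\phi(s,t)=\int e^{i(sy+t\ell)}\pi(dy,d\ell)$, where $\pi$ is a complex measure on $\R\times\Z$ such that
\[
\norm\phi_\alpha:=\int\bigl(1+|y|/R+|\ell|\bigr)^\alpha\,d|\pi|<\infty\qquad\text{for all }\alpha\geq0 .
\]
The symbol $c_\alpha$ denotes constants that depend on $\alpha$ only and may change from line to line. We write $\phi=O(x)$ if $\norm\phi_\alpha\leq c_\alpha x$ for every $\alpha$.

The norms $\norm\cdot_\alpha$ are submultiplicative and nondecreasing in $\alpha$. Replacing $s$ by $\lambda s$ multiplies them by at most $(1\vee|\lambda|)^\alpha$. Since a sum of $k$ terms is at most $k$ times the largest one, $\norm{\phi^k}_\alpha\leq k^{\alpha+1}\norm\phi_\alpha\norm\phi_0^{k-1}$. Summing the geometric series yields
\begin{equation}\label{inv}
\norm{(1+\phi)^{-1}-1}_\alpha\leq c_\alpha\norm\phi_\alpha\qquad\text{whenever }\norm\phi_0\leq1/2 .
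\end{equation}

\begin{lemma}\label{smooth}
There is a symmetric random variable $V\in C_5$, with finite moments of every order and characteristic function $\varrho$, such that $a(s):=s^3\varrho(s)$ satisfies
\begin{equation}\label{half}
a(s)=8\,v(s)\,a(s/2)
\end{equation}
for an even function $v$. The functions $v(s)$, $s\,v(s)$ and $a(s)$ are all $O(1)$.
\end{lemma}

\begin{proof}
Let $L\in C_1$ have L\'evy measure $|x|^{-1}e^{-|x|}dx$, so that $\E[e^{isL}]=(1+s^2)^{-1}$. Let $W=\prod_{k=1}^4(2\eta(E_k)-1)\in C_4$, where the $E_k$ are regions of mass $1/2$ disjoint from the support of $L$. Then $W$ is an odd integer, so $|W|\geq1$. The characteristic function $v$ of $LW$ satisfies
\[
s\,v(s)=\E\Bigl[\frac s{1+W^2s^2}\Bigr]=\int_0^\infty\sin(sy)\,\E\bigl[W^{-2}e^{-y/|W|}\bigr]\,dy=O(1).
\]
Put $V=\sum_{j\geq0}2^{-j}L_jW_j$, where the $L_jW_j$ are copies of $LW$ built on disjoint sets. Then $\varrho(s)=v(s)\varrho(s/2)$, which gives \eqref{half}. Finally,
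\[a(s)=sv(s)\cdot sv(s/2)\cdot sv(s/4)\cdot\varrho(s/8)=O(1).\qedhere\]
\end{proof}

The function $a$ is real, odd and bounded. We write $\phi=O^*(x)$ if there are $\phi_n\in\A$ with
\begin{equation}\label{star}
\phi(s,t)=\sum_{n\geq1}a(ns/2)\,\phi_n(s,t)\qquad\text{and}\qquad\sum_{n\geq1}n^\alpha\norm{\phi_n}_\alpha\leq c_\alpha x\ \text{ for every }\alpha .
\end{equation}
A function that is $O^*(x)$ is also $O(x)$, and $O^*(x)\,O(x')=O^*(xx')$.

\begin{lemma}\label{trade}
Let $S$ be a random integer and $\psi$ a random element of $\A$. If
\[\E\bigl[|S|^\alpha\norm\psi_\alpha\,;\,S\neq0\bigr]\leq c_\alpha x\qquad\text{for every }\alpha,\]
then both $\E[a(sS)\psi]$ and $\E[sS\,a(sS)\psi]$ are $O^*(x)$.
\end{lemma}

\begin{proof}
By \eqref{half}, the expansion in \eqref{star} holds with
\[\phi_n=8v(ns)\,\E[\operatorname{sgn}(S)\psi\,;|S|=n]\qquad\text{and}\qquad\phi_n=8ns\,v(ns)\,\E[\psi\,;|S|=n],\]
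respectively. In both cases $\norm{\phi_n}_\alpha\leq c_\alpha n^\alpha\,\E[\norm\psi_\alpha;|S|=n]$. Now use the assumption with $2\alpha$ in place of $\alpha$.
\end{proof}

\section{Proof of the counterexample}

We measure the dependence of a pair $(F,G)$ by the logarithm of
\[\E[e^{isF+itG}]\big/\bigl(\E[e^{isF}]\,\E[e^{itG}]\bigr),\]
which is additive over independent pairs. Expanding such logarithms in an algebra of measures is a standard device in the theory of quasi-infinitely divisible laws \cite{LPS18}.

We shall build a pair whose dependence is prescribed up to a much smaller error. The error is cancelled by further pairs working at a finer scale, and so on, in the spirit of Nash's iteration. The kernels satisfy \eqref{zerosum}, so that the first two conditional moments given $G$ are constant. The leading dependence then comes from a third moment, and for this reason its sign can be chosen freely.

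For a finite positive measure $m$ on $\R$, with total mass $|m|$, set
\[
K[m](s,t)=(e^{it}-1)\,a(s)\int\sin(ys)\,m(dy).
\]
Let $\theta(\eps)=2\eps^{40}e^{-6\eps}$, an increasing function on $(0,1]$.

\begin{prop}[One step]\label{block}
There is an absolute constant $\eps_0\in(0,1)$ with the following property. Let $0<\eps\leq\eps_0$ and $R\geq1$, and let $m$ be a positive measure on $[-R,R]$ with $|m|=\theta(\eps)$. Then, inside any given Borel set of infinite measure, one can construct $F=I_6(f)$ and $G=I_1(g)$, and one can find positive measures $m_\bi$ on $[-2jR,2jR]$, indexed by $\bi=(n,\ell,j)\in\N\times(\Z\setminus\{0\})\times\N$, such that:
\begin{enumerate}[{\normalfont(a)}]
\item $g\neq0$ and $\calS(g)\subseteq\calS(f)$, and for all $\alpha\geq1$ we have $\E|F|^\alpha\leq c_\alpha\eps R^\alpha$ and $\E|G|^\alpha\leq c_\alpha\eps$;
\item $|m_\bi|\leq c_\alpha\eps^{41}(n|\ell|j)^{-\alpha}$ for all $\alpha\geq0$;
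\item for all real $s$ and $t$,
\[
\E[e^{isF+itG}]=\E[e^{isF}]\,\E[e^{itG}]\,\exp\Bigl(K[m](s,t)-\sum_\bi K[m_\bi](ns/2,\ell t)\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction.} We use eight regions of mass $\eps$, together with a copy of $V$ built on a set disjoint from them.

The first region contains $N_+$ points, carrying signs $x_k$. The second contains $N_-$ points, with marks equal to $2$ or $-1$ with probabilities $1/3$ and $2/3$; let $X$ be the sum of these marks. Since all marks are centred,
\[
P:=X\sum_{k<k'}x_kx_{k'}\in C_3 .
\]
Put $G_0=N_+-2N_-$ and $G=G_0+\eps\in C_1$.

Each point of the third region carries two independent signs $\sigma,\sigma'$. Let $U,U',U''$ be the sums of $\sigma$, $\sigma'$ and $\sigma\sigma'$, respectively. The next four regions carry signs, with sums $B_1,\dots,B_4$. Set
\[
Z_1=UB_1,\qquad Z_2=U'B_2,\qquad Z_3=B_3B_4,
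\]
\[
Z=Z_1+Z_2+Z_3\in C_2,\qquad Y=U''B_1B_2B_3B_4\in C_5 .
\]

The last region contains $N_*$ points. Each carries a sign $\sigma$ and an independent mark $y$ with law $m/|m|$. Let $S$ and $T$ be the sums of $\sigma$ and of $\sigma y$. With $\tau=\eps^{10}$, define
\[
F=S\,(\tau ZP+V)+TY\in C_6 .
\]

For $z$ in one of the first two regions, $D_zF=\tau SZ\,D_zP$ is not almost surely zero. Thus $\calS(g)\subseteq\calS(f)$. Moreover $|F|\leq RN_*(|ZP|+|V|+|Y|)$, where the two random factors are independent, and $\E[N_*^\alpha]\leq c_\alpha\eps$. The bound for $G$ is immediate. This proves (a).

\smallskip
\emph{Step 2: expansion.} Write $\E_t[H]=\E[He^{itG_0}]/\E[e^{itG_0}]$, and note that
\[1/\E[e^{itG_0}]=\exp\bigl(\eps(2-e^{it}-e^{-2it})\bigr)=O(1).\]
The marks in the second region have second and third moments equal to $2$. Hence, given $N_+$ and $N_-$, the first three moments of $P$ are
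\[
0,\qquad N_+(N_+-1)N_-,\qquad 2N_+(N_+-1)(N_+-2)N_- .
\]
Under $\E_t$, the $k$-th factorial moment of $N_+$ is $\eps^ke^{ikt}$ and the mean of $N_-$ is $\eps e^{-2it}$. It follows that
\[\E_t[P]=0,\qquad\E_t[P^2]=\eps^3,\qquad\E_t[P^3]=2\eps^4e^{it}.\]
By Taylor's formula,
\begin{equation}\label{taylor}
\E_t[e^{iuP}]=1-\tfrac12\eps^3u^2-\tfrac i3\eps^4u^3e^{it}+u^4\kappa(u,t),
\end{equation}
where $\kappa(u,t)=\frac16\int_0^1(1-x)^3\,\E_t[P^4e^{ixuP}]\,dx=O(1)$.

Let $\Phi(s,t)=\E_t[e^{isF}]$. Condition on the last six regions, integrate out $V$, and use \eqref{taylor} with $u=s\tau SZ$. This gives
\[\Phi(s,t)=\Phi_0(s)+\Psi_3(s,t)+\Psi_4(s,t),\]
where $\Phi_0$ collects the first two terms of \eqref{taylor} and does not depend on $t$, while
\begin{align*}
\Psi_3&=-\tfrac i3\,\eps^{34}e^{it}\,\E\bigl[a(sS)Z^3e^{isTY}\bigr],\\
\Psi_4&=\eps^{40}\,\E\bigl[sS\,a(sS)\,Z^4e^{isTY}\kappa(s\tau SZ,t)\bigr].
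\end{align*}
Let $N$ be the total number of points in the last six regions. The variables $|S|$, $|T|/R$, $|Y|$ and $|Z_k|$ are bounded by fixed polynomials in $N$. Since $S\neq0$ requires $N\geq1$, and $\E[N^\alpha;N\geq1]\leq c_\alpha\eps$, Lemma \ref{trade} gives $\Psi_4=O^*(\eps^{41})$.

We turn to $\Psi_3$. For each $k$, the law of $(Z_1,Z_2,Z_3,Y)$ is unchanged if $Z_k$ and $Y$ are both replaced by their negatives. A monomial in $Z_1,Z_2,Z_3$ therefore contributes to $\E[Z^3e^{iuY}]$ only if its three exponents have the same parity. Thus $\E[Z^3e^{iuY}]=6i\,\E[Z_1Z_2Z_3\sin(uY)]$, and
\[
\Psi_3=2\eps^{34}e^{it}\,\E\bigl[a(sS)\,Z_1Z_2Z_3\sin(sTY)\bigr].
\]
The integrand vanishes unless each of the last six regions is occupied. With probability $\eps^6e^{-6\eps}$, each contains exactly one point. On this event $Z_1Z_2Z_3=Y=\pm1$, and the integrand equals $a(s)\sin(ys)$. Since $|m|=\theta(\eps)$, the contribution of this event to $\Psi_3$ is exactly
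\[
M(s,t):=e^{it}a(s)\int\sin(ys)\,m(dy),
\]
which is $O^*(\eps^{40})$ by \eqref{half}. All other contributions come from $\{N\geq7\}$, and $\E[N^\alpha;N\geq7]\leq c_\alpha\eps^7$. By Lemma \ref{trade} they are $O^*(\eps^{41})$. Altogether,
\begin{equation}\label{psi}
\Psi:=\Psi_3+\Psi_4=M+O^*(\eps^{41}).
\end{equation}

\smallskip
\emph{Step 3: the logarithm.} Since $F=0$ on $\{N_*=0\}$, the bound on $|F|$ from Step 1 gives $\Phi-1=O(\eps)$. By \eqref{psi}, also $\Phi_0-1=O(\eps)$. Choose $\eps_0$ so that $\norm{\Phi_0-1}_0+\norm\Psi_0\leq1/2$ for all $\eps\leq\eps_0$. Using principal logarithms, \eqref{inv} and \eqref{psi}, we obtain
\begin{equation}\label{log}
\log\Phi-\log\Phi_0=\Psi\int_0^1\frac{dx}{\Phi_0+x\Psi}=\Psi\,(1+O(\eps))=M+\Lambda,
\end{equation}
where $\Lambda=O^*(\eps^{41})$.

For $\ell\neq0$, let $\Lambda_\ell(s)$ be the $\ell$-th Fourier coefficient of $\Lambda(s,\cdot)$. It is also that of $\log\Phi-M$. Reversing the signs in the last region shows that $\Phi(-s,t)=\Phi(s,t)$, and then $\overline{\Phi(s,t)}=\Phi(s,-t)$. The function $M$ has the same two symmetries. Hence $\Lambda_\ell$ is real and even.

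Represent $\Lambda$ as in \eqref{star}, with $\phi_n=\sum_\ell e^{i\ell t}\int e^{iys}\pi_{n,\ell}(dy)$. Taking even and real parts, and recalling that $a$ is real and odd, we find
\[
\Lambda_\ell(s)=-\sum_{n\geq1}a(ns/2)\int\sin(ys)\,(\operatorname{Im}\pi_{n,\ell})(dy).
\]
As the sine is odd, we may replace $\operatorname{Im}\pi_{n,\ell}$ by the sum $\pi'_{n,\ell}$ of its positive part and the reflection of its negative part. Let $m_{(n,\ell,j)}$ be the image, under $y\mapsto2y/n$, of the restriction of $\pi'_{n,\ell}$ to $\{(j-1)R\leq|y|<jR\}$. It is a positive measure on $[-2jR,2jR]$.

By \eqref{star}, $n^\alpha(j+|\ell|)^\alpha|m_{(n,\ell,j)}|\leq c_\alpha\eps^{41}$ for every $\alpha$, which implies (b). Finally, \eqref{log} gives
\[
\log\Phi(s,t)-\log\Phi(s,0)=K[m](s,t)+\sum_{\ell\neq0}\Lambda_\ell(s)(e^{i\ell t}-1),
\]
and the last sum equals $-\sum_\bi K[m_\bi](ns/2,\ell t)$. Since $\Phi(s,0)=\E[e^{isF}]$, this is (c).
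\end{proof}

We can now iterate Proposition \ref{block} along a tree.

\begin{proof}[Proof of Theorem \ref{main}]
We first treat $p=6$ and $q=1$. By (b), there is $\eps_*\in(0,\eps_0]$ such that $|m_\bi|\leq\theta(\eps/2)$ whenever $\eps\leq\eps_*$.

The vertices of the tree are finite words $\bw$ in the letters $\bi=(n,\ell,j)$. Reserve pairwise disjoint sets of infinite measure, one for each word and one more for later use. Each vertex carries a measure $m_\bw$, a radius $R_\bw$ and two scale factors $r_\bw,\gamma_\bw$. For the empty word, take
\[
m_\emptyset=\theta(\eps_*)\,\delta_0,\qquad R_\emptyset=r_\emptyset=\gamma_\emptyset=1 .
\]
Given a vertex $\bw$, define $\eps_\bw$ by $\theta(\eps_\bw)=|m_\bw|$, and apply Proposition \ref{block} to $m_\bw$ and $R_\bw$ inside the set reserved for $\bw$. This yields a pair $(F_\bw,G_\bw)$ and measures $m_{\bw\bi}$. The children of $\bw$ are the words $\bw\bi$ with $m_{\bw\bi}\neq0$, and we put
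\[
R_{\bw\bi}=2jR_\bw,\qquad r_{\bw\bi}=nr_\bw/2,\qquad\gamma_{\bw\bi}=\ell\gamma_\bw .
\]
Since $\eps_{\bw\bi}\leq\eps_\bw/2$, the construction can always be continued, and $\eps_\bw\leq2^{-k}$ for words of length $k$.

Let $\omega_\bw$ be the product of $n|\ell|j$ over the letters of $\bw$. Then $r_\bw R_\bw\leq\omega_\bw$ and $|\gamma_\bw|\leq\omega_\bw$. Because $\eps^{40}\leq e^6\theta(\eps)$, property (b), used with the exponent $40(\alpha+2)$, gives
\[\eps_{\bw\bi}\leq c_\alpha\,\eps_\bw^{41/40}(n|\ell|j)^{-\alpha-2}.\]
Let $\Sigma_k$ be the sum of $\eps_\bw\omega_\bw^\alpha$ over the vertices of length $k$. Summing the last bound over $\bi$ shows that $\Sigma_{k+1}\leq c_\alpha2^{-k/40}\Sigma_k$. Therefore
\begin{equation}\label{sum}
\sum_\bw\eps_\bw\,\omega_\bw^\alpha<\infty\qquad\text{for every }\alpha\geq0 .
\end{equation}

Define
\[
F=\sum_\bw r_\bw F_\bw,\qquad G=\sum_\bw\gamma_\bw G_\bw .
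\]
The pairs $(F_\bw,G_\bw)$ are independent and centred. By (a) and \eqref{sum}, the absolute moments of order $\alpha$ of the summands are summable for every $\alpha\geq2$. Hence both series converge in $L^2(\P)$, so that $F=I_6(f)$ and $G=I_1(g)$ for some kernels $f$ and $g$. By Rosenthal's inequality \cite{Ros70}, $F$ and $G$ have finite moments of every order. The pairs are built on disjoint sets, so (a) also gives $g\neq0$ and $\calS(g)\subseteq\calS(f)$.

It remains to check independence. Fix $s,t\in\R$ and put $K_\bw=K[m_\bw](r_\bw s,\gamma_\bw t)$. Since $a$ is bounded, \eqref{sum} implies $\sum_\bw|K_\bw|<\infty$. Apply (c) to the pair $(F_\bw,G_\bw)$ at the point $(r_\bw s,\gamma_\bw t)$, and multiply over all vertices. We get
\[
\E[e^{isF+itG}]=\E[e^{isF}]\,\E[e^{itG}]\,\exp\Bigl(\sum_\bw\Bigl(K_\bw-\sum_\bi K_{\bw\bi}\Bigr)\Bigr).
\]
Every vertex other than the root is the child of exactly one vertex, so the exponent equals $K_\emptyset$. But $K_\emptyset=0$, because $m_\emptyset$ is concentrated at the origin. Thus $F$ and $G$ are independent.

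For general $p\geq6$ and $q\geq1$, choose $p+q-7$ regions of mass one inside the set that was left unused. Multiply $F$ by the centred point counts of $p-6$ of them, and $G$ by those of the other $q-1$. The two products belong to $C_p$ and $C_q$. They are independent, have finite moments of every order, and their supports both contain $\calS(g)$.
\end{proof}

\end{document}
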